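\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}

\title{Protocol Sequences of Nearly Linear Period and Throughput Close to One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protocol sequences guarantee throughput on the collision channel without feedback, whatever the delay offsets. With a receiver that cancels the packets it knows, total throughput one is achievable, but the known sequences have exponential period. We show that period $O(M\log N)$ suffices to give each of any $M$ active users, out of $N$ potential users, a rate of $(1-\epsilon)/M$ with no packet loss. This order is optimal when $N\ge M^{1+\gamma}$ for a fixed $\gamma>0$. A new lower bound, forced by the offsets alone, shows that it is optimal up to a factor $\log\log M$ for every $N\ge M$. For polynomially many potential users we also give an explicit construction of period $M^{1+\alpha}$, for any $\alpha>0$. It is a higher-dimensional form of the Chinese remainder theorem (CRT) construction, and its analysis rests on the finite field Kakeya theorem.
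\end{abstract}

{\it Tags:} Protocol sequences, collision channel without feedback, successive interference cancellation, CRT sequences, Kakeya sets.

\section{Introduction}

\subsection{Background and Motivation}

The users of a collision channel without feedback~\cite{MM} have no common time origin and never learn the fate of their packets. Each follows a periodic zero-one pattern, its protocol sequence. The design problem is to guarantee a high throughput, for every choice of delay offsets, with a short period.

If collided packets are discarded, the symmetric sum capacity tends to $1/e$ as the number $M$ of users grows~\cite{MM}. The shift-invariant sequences that attain it have exponential period~\cite{SI}. Wong~\cite{Wong} obtained system throughput about $1/4$ with period of order $M^4$, and the CRT sequences of Shum and Wong~\cite{CRT} reduced this to $O(M^{2+\epsilon})$. With such a receiver, period at least $8M^2/9$ is needed merely to give every user one packet~\cite{UI}.

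A receiver can do better by storing collisions and subtracting the packets it has already decoded~\cite{CRDSA}. With random transmission patterns, this successive interference cancellation gives throughput close to one with a small probability of loss~\cite{NP,CSA}. Deterministic patterns for frame-synchronous users are studied in~\cite{BVT}. For arbitrary offsets, Chen, Lo, Shum, Wong and Zhang~\cite{CRTSIC} applied cancellation to CRT sequences of roughly quadratic period. Zhang, Chen, Lo and Wong~\cite{ZCLW} achieved throughput exactly one without any loss, even for non-integer offsets. Their scheme uses shift-invariant sequences, so its period is again at least exponential in~$M$.

This paper asks how long the period has to be for a loss-free throughput close to one. The answer is within a logarithmic factor of the frame length of centrally scheduled time division.

\subsection{Main Results}

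In Section~\ref{sec:layer}, each of $N$ potential users has a demand of at least $1/M$ packets per slot. Theorem~\ref{thm:main} gives sequences of period $O(\epsilon^{-6}M\log N)$ with the following property. Whenever the demands of the active users add up to at most one, every active user obtains a fraction $1-\epsilon$ of its demand, for all offsets. For fixed $\epsilon$ the decoding delay is $O(\log M)$ periods.

Section~\ref{sec:lower} contains the converse. By Theorem~\ref{thm:block}, among any $M$ sequences of period less than a constant times $M\log M/\log\log M$, some can be shifted so that every one of their packets collides. Theorem~\ref{thm:order} then determines the order of the minimum period for $N\ge M^{1+\gamma}$. For smaller $N$ a factor of at most $\log\log M$ remains, which we have not been able to remove.

Theorem~\ref{thm:main} is probabilistic. In Section~\ref{sec:crt} we give an algebraic construction, and in Section~\ref{sec:app} we show that it achieves rate close to $1/M$ per user with period $M^{1+\alpha}$. Without cancellation, a variant has system throughput close to $1/e$ at the same period. Section~\ref{sec:compare} compares these results with earlier ones.

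Several ingredients are borrowed. Layering is the rate-splitting idea of~\cite{RU,CY}. Union bounds over active sets and offsets are used for conflict resolution in~\cite{KG,GPP}, and Indyk~\cite{Indyk} gave explicit schedules of nearly linear length that guarantee one success in the whole system. Spreading a load evenly over short inner codes is the method of~\cite{AEL}. The polynomial method for lines is due to Dvir~\cite{Dvir}; see~\cite{DW} for its use in randomness extraction.

\subsection{Definitions and Notations}

There are $N$ potential users, indexed by $[N]=\{1,\ldots,N\}$, and $2\le M\le N$. Time is slotted. The payload of a packet is an element of a finite field $\F$. As in the first model of~\cite{CRT}, packets have headers, which we do not count in the rate. A header names the sender and the position of the packet within the period.

\begin{definition}
A {\em scheme} of period $L$ assigns to user $i$ a nonempty {\em characteristic set} $\I_i\subseteq\Z_L$ and a linear code $\mathcal C_i\subseteq\F^{\I_i}$ with no identically zero coordinate. An active user with offset $\tau_i$ sends a fresh codeword in each of its periods, in the slots congruent to the elements of $\I_i+\tau_i$. Its {\em rate} is $\dim\mathcal C_i/L$.
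\end{definition}

We take $|\F|\ge L$, so that Reed--Solomon (RS) codes of all lengths up to $L$ exist. Any $\kappa$ symbols of an RS codeword of dimension $\kappa$ determine the others.

Cancellation is assumed to be ideal: the receiver reads a packet as soon as it knows all other packets in the same slot. We analyze this receiver modulo $L$.

\begin{definition}
Fix an active set $S$ and its offsets. Let $U_i$ be the set of unknown positions of user $i$, initially $\I_i$. A position $t\in U_i$ is {\em clear} if $t+\tau_i\notin U_j+\tau_j$ for all other $j\in S$. In one {\em round}, all clear positions become known, and then so do all positions that $\mathcal C_i$ determines from the known ones. The scheme {\em serves $S$ in $R$ rounds} if, for all offsets, every $U_i$ is empty after $R$ rounds.
\end{definition}

Rounds are monotone: smaller unknown sets before a round give smaller unknown sets after it. Each slot contributes at most one clear position during the whole process, so the rates of a served set add up to at most one.

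\begin{lemma}\label{lem:delay}
Suppose that a scheme serves $S$ in $R$ rounds, and that users transmit in whole periods. A packet sent at time $t$ is known by time $t+RL$, provided that between $t-RL$ and $t+RL$ only users of $S$ transmit, each with a fixed offset.
\end{lemma}

\begin{proof}
We prove this with $u$ in place of $R$ for positions that become known within $u$ rounds, by induction on $u$. The codeword containing the packet is sent strictly between $t-L$ and $t+L$. By induction, the packets in these slots whose positions become known within $u-1$ rounds are known by time $t+uL$. The receiver then reads the packets of the codeword that are clear in round $u$, and applies the code.
\end{proof}

Users may therefore come and go, as long as this local condition holds.

\begin{example}
Let $L=2$. User 1 sends the same payload in both slots of its period, and user 2 sends one packet per period. One position of user 1 is always clear, and it determines the other. Both users have rate $1/2$ and are served in two rounds. This is the mechanism of~\cite{ZCLW} in its simplest case.
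\end{example}

We use the following estimate twice. If $0<\delta<1$, then
\begin{equation}\label{eq:sum}
\delta\sum_{l=1}^r e^{-l\delta}
=\frac{\delta e^{-\delta}(1-e^{-r\delta})}{1-e^{-\delta}}
\ge(1-\delta)(1-e^{-r\delta}).
\end{equation}

\section{The Layered Construction}\label{sec:layer}

Give user $i$ a {\em demand} $\rho_i\in[1/M,1]$, and write $\rho(S)=\sum_{i\in S}\rho_i$. A set $S$ is {\em admissible} if $\rho(S)\le1$. Fix $0<\epsilon<1$, and put
\[
\delta=\epsilon/4,\qquad r=\lceil\delta^{-1}\ln\delta^{-1}\rceil .
\]
Choose a period satisfying
\begin{equation}\label{eq:L}
L\ge 8r\delta^{-4}M\ln(6rNL).
\end{equation}
Since $M\le N$ and $\ln^2\delta^{-1}=O(\delta^{-1})$, every $L\ge C\epsilon^{-6}M\ln N$ will do, where $C$ is an absolute constant.

\begin{construction}\label{con:layer}
For $i\in[N]$ and $t\in\Z_L$, let $E_i(t)$ be independent exponential random variables with mean $1/\rho_i$. For $1\le l\le r$, {\em layer} $l$ of user $i$ is
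\[
\I_{i,l}=\{t:(l-1)\delta<E_i(t)\le l\delta\}.
\]
The set $\I_i$ is the union of the layers. Each layer carries its own RS codeword, of dimension
\[
\kappa_{i,l}=\lceil(1-\delta)a_{i,l}L\rceil,\qquad
a_{i,l}=\rho_i\delta e^{-(l+1)\delta}.
\]
\end{construction}

Layers are decoded from the top down. Unfavorable offsets can hold some users back, so we must allow different users to be at different layers.

\begin{definition}
A {\em state} consists of a nonempty admissible set $S$, together with an offset $\tau_i$ and a level $l_i\in[r]$ for each $i\in S$. The unknown positions of user $i$ are its layers $1,\ldots,l_i$. User $i$ is {\em ready} if at least $\kappa_{i,l_i}$ positions of layer $l_i$ are clear.
\end{definition}

\begin{lemma}\label{lem:ready}
With probability at least $1/2$, in every state the ready users have total demand at least $\rho(S)/(2r)$.
\end{lemma}

\begin{proof}
Fix a state with $|S|=s$. Let
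\[
\bar l=\frac1{\rho(S)}\sum_{i\in S}\rho_il_i,\qquad
H=\{i\in S:l_i\ge\bar l-1\}.
\]
Then $\bar l\rho(S)\le(\bar l-1)\rho(S)+r\rho(H)$, so $\rho(H)\ge\rho(S)/r$. It suffices to show that every $F\subseteq H$ with $\rho(F)\ge\rho(S)/(2r)$ contains a ready user.

Fix such an $F$. For $i\in F$, a given slot holds a clear position of layer $l_i$ of user $i$ with probability
\[
(e^{\rho_i\delta}-1)\prod_{j\in S}e^{-\rho_jl_j\delta}
\ge\rho_i\delta e^{-\bar l\delta}\ge a_{i,l_i}.
\]
In one slot these events are disjoint for different $i$. Different slots involve disjoint sets of the variables $E_j(t)$. The total number $X$ of these positions is therefore binomial, with $L$ trials and success probability at least
\[
a:=\sum_{i\in F}a_{i,l_i}\ge\frac{\delta^2\rho(F)}2\ge\frac{s\delta^2}{4rM}.
\]
Here we used $e^{-(r+1)\delta}\ge\delta e^{-2\delta}\ge\delta/2$.

If no user of $F$ is ready, then $X<(1-\delta)aL$. By the Chernoff bound and~\eqref{eq:L}, this has probability at most
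\[
\exp(-\delta^2aL/2)\le(6rNL)^{-s}.
\]
There are at most $(2rNL)^s$ choices of the state and of $F$. The total failure probability is at most $\sum_{s\ge1}3^{-s}=1/2$.
\end{proof}

\begin{theorem}\label{thm:main}
For any demands in $[1/M,1]$ and every $L\ge C\epsilon^{-6}M\ln N$, there is a scheme of period $L$ in which user $i$ has rate at least $(1-\epsilon)\rho_i$, and which serves every admissible set in $\lfloor2r^2\ln(rM)\rfloor+1$ rounds.
\end{theorem}

\begin{proof}
Fix an outcome of Construction~\ref{con:layer} that satisfies Lemma~\ref{lem:ready}. The states with one user show that $\kappa_{i,l}\le|\I_{i,l}|$, so the RS codes exist. By~\eqref{eq:sum}, the rate of user $i$ is at least $(1-\delta)^4\rho_i\ge(1-\epsilon)\rho_i$.

Start with all levels equal to $r$. In each round, lower the level of every ready user by one, and drop the users that reach level zero. By monotonicity, the receiver knows at least the layers removed in this way. For the current set $S$, let $\Psi=\sum_{i\in S}\rho_il_i\le r\rho(S)$. Each round decreases $\Psi$ by at least $\rho(S)/(2r)\ge\Psi/(2r^2)$. Initially $\Psi\le r$. After the stated number of rounds $\Psi<1/M$, and so no user remains.
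\end{proof}

\section{Lower Bounds on the Period}\label{sec:lower}

\begin{definition}
A nonempty set of users is {\em blocked} by a choice of offsets if no slot lies in exactly one of their sets $\I_i+\tau_i$.
\end{definition}

When a blocked set is active, the receiver never reads a first packet. This is so whatever the codes and the rates.

\begin{example}
In $\Z_7$, the sets $\{0,1\}$, $\{0,2\}$ and $\{0,3\}$ have pairwise Hamming cross-correlation at most one. They are blocked by the offsets $0,1,0$.
\end{example}

\begin{theorem}\label{thm:block}
Let $M$ be sufficiently large and
\[
L<\frac{M\ln M}{240\ln\ln M}.
\]
Among any $M$ users with nonempty characteristic sets in $\Z_L$, some subset is blocked by some choice of offsets.
\end{theorem}

The proof is in Appendix~\ref{app:block}. No assumption is made on the Hamming weights. If all offsets were zero, period $M$ would suffice, so the extra factor is entirely the cost of the missing time origin.

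Let $L_\epsilon(M,N)$ be the least period of a scheme in which all $N$ users have rate at least $(1-\epsilon)/M$, and which serves every set of at most $M$ users.

\begin{theorem}\label{thm:order}
There are absolute constants $c_1,c_2>0$ such that, for $0<\epsilon<1$, all large $M$ and all $N\ge M$,
\[
c_1M\Big(\ln\frac NM+\frac{\ln M}{\ln\ln M}\Big)
\le L_\epsilon(M,N)\le\frac{c_2}{\epsilon^{6}}M\ln N .
\]
In particular, for fixed $\epsilon$ and $\gamma>0$, we have $L_\epsilon(M,N)=\Theta(M\log N)$ whenever $N\ge M^{1+\gamma}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main} with all demands equal to $1/M$. The second term of the lower bound is Theorem~\ref{thm:block}.

The first term is the known bound for selective and locally thin families~\cite{CMS,AFK}, and we recall a proof. Set all offsets to zero. If $\binom N{\lfloor M/2\rfloor}>2^L$, then two different sets of $\lfloor M/2\rfloor$ sequences have the same sum modulo 2, and their symmetric difference is blocked. Hence $L\ge\lfloor M/2\rfloor\log_2(2N/M)$. Averaging the two lower bounds completes the proof.
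\end{proof}

\section{The Higher-Dimensional CRT Construction}\label{sec:crt}

The characteristic set of a CRT sequence is a line $\{(gt,t)\}$ in a two-dimensional array~\cite{CRT}. A plane has only about as many directions as the square root of its size, which is why the period is quadratic. The space $\F_p^n$ has almost as many directions as points. Pairwise correlation says little about lines in this space, but the Kakeya theorem shows that no choice of translations can crowd them into a small set.

\subsection{Parameters}

Fix $0<\epsilon<1/5$, $c\ge1$ and an integer $k\ge2$. Put $n=4k$ and $\eta=\epsilon^2/5$. Let $M\le N\le M^c$, with $M$ large. Asymptotic notation refers to $M\to\infty$ with $\epsilon,c,k$ fixed. We need three published results.

\begin{fact}[Guruswami, Umans and Vadhan~\cite{GUV}]\label{f:guv}
There is an explicit map $\Gamma:[N]\times\{0,\ldots,D-1\}\to V$, with $D=(\log M)^{O(1)}$ and $|V|\le D^2M^{1+1/n}$, such that for every set $S$ of at most $M$ users, $\Gamma$ takes at least $(1-\eta/8)D|S|$ values on $S\times\{0,\ldots,D-1\}$.
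\end{fact}

When $N=M$, one may simply take $D=1$ and $\Gamma(i,0)=i$.

\begin{fact}[Katz~\cite{Katz}]\label{f:katz}
If $\theta$ is a primitive element of $\F_{q^k}$ and $\chi$ is a nontrivial multiplicative character of $\F_{q^k}$, then $|\sum_{a\in\F_q}\chi(\theta+a)|\le(k-1)\sqrt q$.
\end{fact}

\begin{fact}[Weil, see {\cite[Theorem 5.41]{LN}}]\label{f:weil}
If $P$ is an odd prime and $f\in\F_P[X]$ is monic, squarefree and nonconstant, then the Legendre symbol satisfies $|\sum_{t\in\F_P}(f(t)/P)|\le(\deg f-1)\sqrt P$.
\end{fact}

Put $\Lambda=1+\ln\epsilon^{-1}$, and let $g$ be the least odd positive integer with
\begin{equation}\label{eq:g}
\Lambda^{g+1}/(g+1)!\le\epsilon e^{-\Lambda}/2 .
\end{equation}
Note that $g$ depends only on $\epsilon$. Now choose
\begin{itemize}
\item $p$, the least prime with $p^n\ge D^2M^{1+1/n}$;
\item $q$, the least prime above $p^4$, and $Q=q^k-1$;
\item $d$, the least prime $\ge Dp$ that does not divide $Q$;
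\item $P$, the least prime $\ge p^{8g+9}$ that does not divide $dQ$;
\item $K=\lfloor(1+\epsilon)Mq/Q\rfloor$.
\end{itemize}
Bertrand's postulate gives $M^{1/n}\le p\le M^{2/n}$, so $D=p^{o(1)}$. It also gives $p^n\le Q\le2^kp^n$ and $p^n\le2^nD^2pM$. Only boundedly many primes $\ge p$ divide $dQ$, so $d\le2Dp$ and $P\le2p^{8g+9}$. Consequently
\begin{equation}\label{eq:sizes}
M\le Q,\quad dQ\le p^{2+o(1)}M,\quad p^{3-o(1)}\le K\le3p^4 .
\end{equation}

The period is $L=dQP$. Its three factors are pairwise coprime, so the CRT identifies $\Z_L$ with $G\oplus\Z_P$, where $G=\Z_d\oplus\Z_Q$. We call the elements of $G$ {\em cells}. Each cell consists of $P$ slots.

\subsection{The Outer Sequences}

Regard $V$ as a subset of $\F_p^n$. For $v\in\F_p^n$, let $\langle v\rangle\in[0,p^n)$ be the integer whose base-$p$ digits are the coordinates of $v$.

\begin{construction}\label{con:outer}
For $0\le x<d$, write $x\bmod Dp=y_xp+a_x$ with $0\le a_x<p$. Define
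\begin{align*}
J_i&=\{(x,\langle a_x\Gamma(i,y_x)\rangle):0\le x<d\}\subseteq G,\\
B&=\{\log_\theta(\theta+a):a\in\F_q\}\subseteq\Z_Q,\\
O_i&=J_i+(\{0\}\times B).
\end{align*}
\end{construction}

Here $B$ is the Bose--Chowla set. In each row $\{x\}\times\Z_Q$, the set $J_i$ has one cell and $O_i$ has $q$ cells. With $M$ active users, the average number of users in a cell is thus $Mq/Q$.

Given a set $S$ of users and translates $O_i+\sigma_i$ for $i\in S$, call a cell {\em overloaded} if it lies in more than $K$ of these translates.

\begin{theorem}\label{thm:outer}
Let $|S|\le M$, and let $\sigma_i\in G$ be arbitrary. For all but at most $\eta|S|$ users $i\in S$, at most $\epsilon dq$ of the $dq$ cells of $O_i+\sigma_i$ are overloaded.
\end{theorem}

The proof is in Appendix~\ref{app:outer}.

\subsection{The Inner Sequences}

Within a cell we use an algebraic version of the layers of Section~\ref{sec:layer}. Choose $u$ with $K/\epsilon\le2^u<2K/\epsilon$. From now on put
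\[
\delta=K2^{-u}\in(\epsilon/2,\epsilon],\qquad
r=\lceil\delta^{-1}\ln\epsilon^{-1}\rceil .
\]
Thus $r=O(1)$ and $r\delta\le\Lambda$.

\begin{construction}\label{con:inner}
Let $\nu=\lceil cn\rceil+1$. For $i\in[N]$ and $b\in[u]$, choose distinct monic irreducible polynomials $f_{i,b}\in\F_P[X]$ of degree $\nu$ with no term in $X^{\nu-1}$. Identify $\{\pm1\}^u$ with $[2^u]$, and define the {\em label}
\[
h_i(t)=\big((f_{i,1}(t)/P),\ldots,(f_{i,u}(t)/P)\big)\in[2^u].
\]
For $l\in[r]$, layer $l$ of user $i$ is $\{t\in\Z_P:h_i(t)=l\}$.
\end{construction}

As $P>\nu$, each monic polynomial of degree $\nu$ has exactly one translate with no term in $X^{\nu-1}$. Hence $(1+o(1))P^{\nu-1}/\nu>uN$ polynomials are available. None of them has a root in $\F_P$. Legendre symbols are used in this way to imitate independent bits in~\cite{AGHP}.

\begin{theorem}\label{thm:inner}
Let $|S|\le K$, let $i\in S$, and let $1\le l\le m\le r$. For any offsets in $\Z_P$, there are at least $(1-\epsilon)2^{-u}e^{-m\delta}P$ values of $t$ such that $h_i(t-\tau_i)=l$ and $h_j(t-\tau_j)>m$ for all other $j\in S$.
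\end{theorem}

The proof is in Appendix~\ref{app:inner}.

\section{Application to the Collision Channel without Feedback}\label{sec:app}

\subsection{Receiver with Cancellation}

\begin{theorem}\label{thm:explicit}
Fix $0<\epsilon<1/5$, $\alpha>0$ and $c\ge1$. For all large $M$ and $M\le N\le M^c$, one can construct, deterministically and in time polynomial in $M$, a scheme of period at most $M^{1+\alpha}$ in which every user has rate at least $(1-5\epsilon)/M$, and which serves every set of at most $M$ users in $O(\log M)$ rounds.
\end{theorem}

\begin{proof}
Take $k\ge\max\{2,(4g+6)/\alpha\}$. By~\eqref{eq:sizes},
\[
L=dQP\le Mp^{8g+12}\le M^{1+(4g+6)/k}\le M^{1+\alpha}.
\]
The primes, the element $\theta$, the logarithms and the polynomials can all be found by exhaustive search in polynomial time.

Let $\I_i'\subseteq\Z_P$ be the union of the layers of user $i$. Put an RS code of dimension $\lceil(1-\epsilon)2^{-u}e^{-l\delta}P\rceil$ on layer $l$, and let $\mathcal C_i'$ be the direct sum of these codes. By Theorem~\ref{thm:inner} with $m=l$, the codes exist, and any $K$ or fewer users are served in $r$ rounds: their layers become known in the order $r,r-1,\ldots,1$. By~\eqref{eq:sum},
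\[
\dim\mathcal C_i'\ge(1-\epsilon)^3P/K .
\]

Now let $\I_i=O_i\times\I_i'$. Let $\mathcal C_i$ be the tensor product of an RS code on $O_i$, of dimension $\lceil(1-\epsilon)dq\rceil$, with $\mathcal C_i'$. The user thus sends a word of $\mathcal C_i'$ in each of its cells, and any $\lceil(1-\epsilon)dq\rceil$ of these words determine the rest. Its rate is at least
\[
\frac{(1-\epsilon)^4q}{QK}\ge\frac{(1-\epsilon)^4}{(1+\epsilon)M}\ge\frac{1-5\epsilon}M .
\]

Write each offset as $(\sigma_i,\tau_i)\in G\oplus\Z_P$. At any stage, let $S$ be the set of users that still have unknown positions. After $r$ more rounds, everything is known in each cell that is not overloaded by $S$. By Theorem~\ref{thm:outer}, all but $\eta|S|$ of the users are then completely decoded. Since $\eta<1/2$, none remains after $r(\lfloor\log_2M\rfloor+1)$ rounds.
\end{proof}

\subsection{Receiver without Cancellation}

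The construction also applies to the receiver of~\cite{MM,CRT}, which reads a packet only if it is alone in its slot. The {\em system throughput} is the fraction of slots containing exactly one packet.

\begin{theorem}\label{thm:plain}
Under the hypotheses of Theorem~\ref{thm:explicit}, one can construct in polynomial time $N$ protocol sequences of period at most $M^{1+\alpha}$, any $M$ of which have system throughput at least $(1-5\epsilon)/e$ for all offsets.
\end{theorem}

\begin{proof}
Keep only the layers $1,\ldots,m$, where $m=\lceil1/\delta\rceil\le r$. Then $1\le m\delta\le1+\epsilon$. Sum Theorem~\ref{thm:inner} over $l\le m$. In each of its cells that is not overloaded, a user has at least
\[
(1-\epsilon)m\delta e^{-m\delta}P/K\ge(1-\epsilon)^2P/(eK)
\]
successes. By Theorem~\ref{thm:outer}, at least $(1-\eta)M$ users have at least $(1-\epsilon)dq$ such cells. The system throughput is therefore at least
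\[
\frac{(1-\eta)(1-\epsilon)^3Mq}{eQK}\ge\frac{1-5\epsilon}e. \qedhere
\]
\end{proof}

\section{Comparison with Other Protocol Sequences}\label{sec:compare}

Table~\ref{tab} lists the worst-case total throughput of $M$ active users. In its lower half, every user receives an equal share. Without cancellation, no guarantee for every user is possible at subquadratic period~\cite{UI}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Period & Throughput\\ \hline\hline
\multicolumn{3}{|c|}{Without cancellation}\\ \hline
Shift-invariant \cite{MM,SI} & exponential & about $1/e$\\
Wobbling \cite{Wong} & $O(M^4)$ & about $1/4$\\
CRT \cite{CRT} & $O(M^{2+\epsilon})$ & about $1/4$\\
Theorem~\ref{thm:plain} & $M^{1+\alpha}$ & $(1-5\epsilon)/e$\\ \hline
\multicolumn{3}{|c|}{With cancellation}\\ \hline
Shift-invariant \cite{ZCLW} & exponential & $1$\\
Theorem~\ref{thm:explicit} & $M^{1+\alpha}$ & $1-5\epsilon$\\
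Theorem~\ref{thm:main} & $O(M\log N)$ & $1-\epsilon$\\ \hline
\end{tabular}
\caption{Period and Worst-Case Throughput}\label{tab}
\end{table}

The usual analysis by pairwise Hamming cross-correlation cannot reach these periods. For sequences of weight $w$ and maximum cross-correlation $\lambda$, it requires $w>(M-1)\lambda$. Since $\lambda\ge1$ and $\lambda\ge w^2/L$, this forces $L>M(M-1)$.

\section{Conclusion}

With interference cancellation, users who have neither feedback nor a common time origin can share a channel almost as efficiently as under a central schedule, and lose no packets. The period needed is $\Theta(M\log N)$ for $N\ge M^{1+\gamma}$, and is within a factor $\log\log M$ of this in general. The results are asymptotic, and the constants are large, especially in the algebraic construction. They assume slot synchronization, headers and ideal cancellation. The best dependence on $\epsilon$, and the exact order for $N=M$, remain open.

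\appendices

\section{Proof of Theorem~\ref{thm:block}}\label{app:block}

If $L<M$, the sequences are linearly dependent modulo 2, and a subset with sum zero is blocked by zero offsets. So assume $M\le L\le M\ln M$. Put
\[
w=\ln^3M,\qquad \Delta=15\ln\ln M .
\]

Suppose first that at least $M/2$ users have weight at least $w$. Form two disjoint groups of $\lfloor M/4\rfloor$ of them, with independent uniform offsets. A given group misses a given slot with probability at most
\[
(1-w/L)^{\lfloor M/4\rfloor}\le\exp(-\tfrac15\ln^2M)<\frac1{2L}.
\]
For some offsets both groups cover $\Z_L$, and their union is blocked.

Otherwise more than $M/2$ users have weight below $w$, and we discard the others. We shall find a nonempty set $W$ of slots and cover it twice by translates lying inside it.

\medskip\noindent{\bf Step 1: choosing $W$.}
Start with $W=\Z_L$. For the current $W$, let
\[
T_i=\{\tau:\I_i+\tau\subseteq W\}.
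\]
Call user $i$ {\em alive} while $|T_i|\ge M^{3/4}$. For such a user, let $\pi_i(x)$ be the fraction of the $\tau\in T_i$ with $x\in\I_i+\tau$. Then
\begin{equation}\label{eq:pi}
\pi_i(x)\le wM^{-3/4}\le\tfrac12,\qquad\sum_x\pi_i(x)<w .
\end{equation}
As long as some $x\in W$ has $\sum_{i\text{ alive}}\pi_i(x)<\Delta$, delete one such $x$ from $W$ and update all these quantities.

Deleting $x$ multiplies $|T_i|$ by $1-\pi_i(x)\ge e^{-2\pi_i(x)}$ for each alive user. Initially $|T_i|=L\ge M$. So for a user that dies, the numbers $\pi_i(x)$ at the deletions during its life add up to at least $\frac18\ln M$. Over all users and all deletions they add up to at most $\Delta L$. Hence at most $8\Delta L/\ln M<M/2$ users die.

When the process stops, some user is alive. Thus $W$ is nonempty, and
\[
\sum_{i\text{ alive}}\pi_i(x)\ge\Delta\qquad\text{for all }x\in W.
\]

\medskip\noindent{\bf Step 2: dividing the users.}
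Assign the alive users independently and uniformly to classes $A_1,\ldots,A_4$. For $x\in W$, the sum of $\pi_i(x)$ over one class has mean at least $\Delta/4$. By~\eqref{eq:pi} and the Chernoff bound, it is below $\Delta/5$ with probability at most $e^{-\sqrt M}$. We may therefore fix the classes so that
\begin{equation}\label{eq:class}
\sum_{i\in A_b}\pi_i(x)\ge\Delta/5\qquad(x\in W,\ 1\le b\le4).
\end{equation}

\medskip\noindent{\bf Step 3: covering $W$.}
For $i\in A_1$, choose $\tau_i\in T_i$ independently and uniformly. Let $U$ be the part of $W$ that these translates miss. By~\eqref{eq:class}, each $x\in W$ lies in $U$ with probability at most $e^{-\Delta/5}=1/w$.

For $j\in A_2$, put $Z_j=\sum_{x\in U}\pi_j(x)$. By~\eqref{eq:pi}, its mean is at most 1, and changing one offset changes it by at most $w^2M^{-3/4}$. The bounded differences inequality gives
\[
\Pr(Z_j>2)\le\exp(-2\sqrt M/w^4)<1/M .
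\]
Fix the offsets of $A_1$ so that $Z_j\le2$ for all $j\in A_2$.

Join $x\in U$ to $j\in A_2$ when $\pi_j(x)>0$. If $U'\subseteq U$ has neighborhood $A'$, then
\[
\frac\Delta5|U'|\le\sum_{j\in A'}\sum_{x\in U'}\pi_j(x)\le2|A'| .
\]
Thus $|A'|\ge|U'|$. By Hall's theorem, each $x\in U$ can be given its own user $j\in A_2$, with an offset in $T_j$ that covers $x$. Leave the other users of $A_2$ inactive.

The chosen translates from $A_1\cup A_2$ have union exactly $W$. Do the same with $A_3\cup A_4$. Every slot of $W$ is now covered at least twice, and no other slot is covered. The chosen users are blocked. \hfill$\square$

\section{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

The first lemma is a form of Dvir's theorem~\cite{Dvir} for partial lines in an arbitrary set of directions. Estimates of this kind are known~\cite{EOT}, and we include a short proof.

\begin{lemma}\label{lem:kakeya}
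Let $0<\beta\le1$ and $E,Y\subseteq\F_p^n$. Suppose that for each $v\in E$ there is a point $z_v$ such that $z_v+av\in Y$ for at least $\beta p$ values of $a\in\F_p$. Then $|Y|\ge(\beta/n)^n|E|$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials in $n$ variables of total degree at most $h=\lceil\beta p\rceil-1$. Let $\mathcal P_Y$ and $\mathcal P_E$ be the subspaces vanishing on $Y$ and on $E$.

Take a nonzero $f\in\mathcal P_Y$ and $v\in E$. As a polynomial in $a$, $f(z_v+av)$ has more than $h$ roots, so it is zero. Its coefficient of $a^{\deg f}$ is the value at $v$ of the top homogeneous part of $f$. This top part therefore lies in $\mathcal P_E$. A basis of $\mathcal P_Y$ adapted to the filtration by degree has linearly independent top parts. Hence $\dim\mathcal P_Y\le\dim\mathcal P_E$, and
\[
|Y|\ge\dim(\mathcal P/\mathcal P_Y)\ge\dim(\mathcal P/\mathcal P_E).
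\]

Put $b=\lfloor h/n\rfloor+1$, so that $\beta p/n\le b\le p$. Some translate of the grid $\{0,\ldots,b-1\}^n$ contains at least $(b/p)^n|E|$ points of $E$. The polynomials of degree less than $b$ in each variable lie in $\mathcal P$ and interpolate arbitrary values on this translate. So $\dim(\mathcal P/\mathcal P_E)\ge(b/p)^n|E|$.
\end{proof}

A cyclic shift is not a translation of $\F_p^n$, because of carries. The next lemma shows that carries cost only a constant factor.

\begin{lemma}\label{lem:fit}
Let $X\subseteq G$. Let $S'$ be a set of at most $M$ users, each having a shift $\sigma_i$ with $|(J_i+\sigma_i)\cap X|\ge\eta d$. Then $|S'|\le A|X|$, where $A=2^{n+4}\eta^{-1}(4n/\eta)^n$.
\end{lemma}

\begin{proof}
Let $X'$ be the projection of $X$ to $\Z_Q$, and let $s_i$ be the $\Z_Q$-coordinate of $\sigma_i$. Represent both by integers in $[0,Q)$, and put $X''=X'\cup(X'+Q)$.

Each pair $(y,a)$ equals $(y_x,a_x)$ for at most two rows $x$. So for $i\in S'$, at least $\eta Dp/2$ pairs satisfy
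\begin{equation}\label{eq:hit}
\langle a\Gamma(i,y)\rangle+s_i\in X'' .
\end{equation}
Call $(i,y)$ {\em rich} if~\eqref{eq:hit} holds for at least $\eta p/4$ values of $a$. Every $i\in S'$ belongs to at least $\eta D/4$ rich pairs. Let $E$ be the set of values of $\Gamma$ on rich pairs. By Fact~\ref{f:guv},
\[
|E|\ge(1-\tfrac\eta8)D|S'|-(1-\tfrac\eta4)D|S'|\ge\tfrac\eta8|S'| .
\]

For an integer $z\ge0$, let $\phi(z)\in\F_p^n$ consist of its $n$ lowest base-$p$ digits. Every carry in an addition is 0 or 1, so
\[
\phi(\langle v\rangle+s)\in v+\phi(s)+\{0,1\}^n .
\]
Put $Y=\phi(X'')-\{0,1\}^n$. Then $|Y|\le2^{n+1}|X|$, and~\eqref{eq:hit} implies $\phi(s_i)+a\Gamma(i,y)\in Y$. Lemma~\ref{lem:kakeya}, with $\beta=\eta/4$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $T$ be the set of overloaded cells. Each of them lies in more than $(1+\epsilon)Mq/Q$ translates, so
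\begin{equation}\label{eq:inc}
(1+\epsilon)\frac{Mq}Q|T|\le\sum_{i\in S}|(O_i+\sigma_i)\cap T| .
\end{equation}
The right side is at most $dq|S|$. By~\eqref{eq:sizes}, it follows that $|T|\le p^{2+o(1)}|S|$.

Let $T_x\subseteq\Z_Q$ be row $x$ of $T$. Let $\mu_x=|T_x|/Q$, and let $\mu=|T|/(dQ)$ be the average of the $\mu_x$. By Fact~\ref{f:katz}, the sum of any nontrivial character of $\Z_Q$ over $B$ has modulus at most $k\sqrt q$. Parseval's identity gives
\[
\sum_{z\in\Z_Q}\big(|(z+B)\cap T_x|-\mu_xq\big)^2\le k^2q|T_x| .
\]
Therefore the set
\[
X=\{(x,z):|(z+B)\cap T_x|>(\mu_x+\eta)q\}
\]
has size at most $k^2|T|/(\eta^2q)\le p^{-2+o(1)}|S|$.

Call $i\in S$ {\em exceptional} if $|(J_i+\sigma_i)\cap X|\ge\eta d$. By Lemma~\ref{lem:fit}, at most $A|X|\le\eta|S|$ users are exceptional when $M$ is large. The set $J_i+\sigma_i$ has exactly one cell in each row. Summing over the rows, every other user satisfies
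\begin{equation}\label{eq:good}
|(O_i+\sigma_i)\cap T|\le(\mu+2\eta)dq .
\end{equation}

It remains to bound $\mu$. Substitute~\eqref{eq:good} into~\eqref{eq:inc}, bound each exceptional term by $dq$, and divide by $Mdq$. This gives $(1+\epsilon)\mu\le\mu+3\eta$, so $\mu\le3\eta/\epsilon$. Hence $\mu+2\eta\le5\eta/\epsilon=\epsilon$, and~\eqref{eq:good} is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

Take $b\le g+1$ distinct users, and prescribe the label $h_j(t-\tau_j)$ of each. This prescribes the Legendre symbols of $ub$ shifted polynomials. They are distinct and irreducible, since no chosen polynomial is a translate of another. So every nonempty product of them is squarefree. Expand the indicator of the event as a product of $ub$ factors of the form $(1\pm(f/P))/2$. By Fact~\ref{f:weil}, the number of solutions $t$ is
\begin{equation}\label{eq:labels}
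2^{-ub}P+O(u\sqrt P).
\end{equation}

Put $s=|S|-1$ and $x=m2^{-u}$. Among the $t$ with $h_i(t-\tau_i)=l$, apply inclusion--exclusion to the $s$ events $h_j(t-\tau_j)\le m$. Truncating at the odd order $g$ gives a lower bound. It involves $O(K^g)$ prescriptions of labels, so by~\eqref{eq:labels} the required count is at least
\[
2^{-u}P\sum_{b=0}^g\binom sb(-x)^b-O(K^gu\sqrt P).
\]
The error is $o(2^{-u}P)$, because $2^uK^gu\le p^{4g+4+o(1)}$ and $\sqrt P\ge p^{4g+9/2}$.

Truncating the expansion of $(1-x)^s$ at the even order $g+1$ gives an upper bound. Also $sx\le Kx=m\delta\le\Lambda$. By~\eqref{eq:g},
\[
\sum_{b=0}^g\binom sb(-x)^b\ge(1-x)^K-\frac\epsilon2e^{-m\delta}.
\]
Since $K\to\infty$, we have $(1-x)^K=e^{-m\delta}-o(1)$. As $e^{-m\delta}\ge e^{-\Lambda}$, the count is at least $(1-\epsilon)2^{-u}e^{-m\delta}P$ for large $M$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{MM} J. L. Massey and P. Mathys, ``The collision channel without feedback,'' {\em IEEE Trans. Inf. Theory}, vol.~31, 1985.

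\bibitem{SI} K. W. Shum, C. S. Chen, C. W. Sung and W. S. Wong, ``Shift-invariant protocol sequences for the collision channel without feedback,'' {\em IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{Wong} W. S. Wong, ``New protocol sequences for random-access channels without feedback,'' {\em IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{CRT} K. W. Shum and W. S. Wong, ``Construction and applications of CRT sequences,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010; arXiv:1006.5762.

\bibitem{UI} K. W. Shum, Y. Zhang and W. S. Wong, ``User-irrepressible sequences,'' in {\em Sequences and Their Applications (SETA)}, 2010.

\bibitem{CRDSA} E. Casini, R. De Gaudenzi and O. del Rio Herrero, ``Contention resolution diversity slotted ALOHA (CRDSA): An enhanced random access scheme for satellite access packet networks,'' {\em IEEE Trans. Wireless Commun.}, vol.~6, 2007.

\bibitem{NP} K. R. Narayanan and H. D. Pfister, ``Iterative collision resolution for slotted ALOHA: An optimal uncoordinated transmission policy,'' in {\em Int. Symp. Turbo Codes and Iterative Inf. Processing}, 2012.

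\bibitem{CSA} E. Paolini, G. Liva and M. Chiani, ``Coded slotted ALOHA: A graph-based method for uncoordinated multiple access,'' {\em IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{BVT} C. Boyd, R. Vehkalahti and O. Tirkkonen, ``Interference cancelling codes for ultra-reliable random access,'' {\em Int. J. Wireless Inf. Networks}, vol.~25, 2018.

\bibitem{CRTSIC} Y. Chen, Y.-H. Lo, K. W. Shum, W. S. Wong and Y. Zhang, ``CRT sequences with applications to collision channels allowing successive interference cancellation,'' {\em IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{ZCLW} Y. Zhang, Y. Chen, Y.-H. Lo and W. S. Wong, ``Achieving zero-packet-loss throughput 1 for a collision channel without feedback and with arbitrary time offsets,'' {\em IEEE Trans. Inf. Theory}, vol.~66, 2020; see also arXiv:1609.05448.

\bibitem{RU} B. Rimoldi and R. Urbanke, ``A rate-splitting approach to the Gaussian multiple-access channel,'' {\em IEEE Trans. Inf. Theory}, vol.~42, 1996.

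\bibitem{CY} J. Cao and E. M. Yeh, ``Asymptotically optimal multiple-access communication via distributed rate splitting,'' {\em IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{KG} J. Koml\'os and A. G. Greenberg, ``An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels,'' {\em IEEE Trans. Inf. Theory}, vol.~31, 1985.

\bibitem{GPP} L. Gasieniec, A. Pelc and D. Peleg, ``The wakeup problem in synchronous broadcast systems,'' {\em SIAM J. Discrete Math.}, vol.~14, 2001.

\bibitem{Indyk} P. Indyk, ``Explicit constructions of selectors and related combinatorial structures, with applications,'' in {\em Proc. SODA}, 2002.

\bibitem{AEL} N. Alon, J. Edmonds and M. Luby, ``Linear time erasure codes with nearly optimal recovery,'' in {\em Proc. FOCS}, 1995.

\bibitem{Dvir} Z. Dvir, ``On the size of Kakeya sets in finite fields,'' {\em J. Amer. Math. Soc.}, vol.~22, 2009.

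\bibitem{DW} Z. Dvir and A. Wigderson, ``Kakeya sets, new mergers, and old extractors,'' {\em SIAM J. Comput.}, vol.~40, 2011.

\bibitem{CMS} A. E. F. Clementi, A. Monti and R. Silvestri, ``Distributed broadcast in radio networks of unknown topology,'' {\em Theoret. Comput. Sci.}, vol.~302, 2003.

\bibitem{AFK} N. Alon, E. Fachini and J. K\"orner, ``Locally thin set families,'' {\em Combin. Probab. Comput.}, vol.~9, 2000.

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan, ``Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes,'' {\em J. ACM}, vol.~56, 2009.

\bibitem{Katz} N. M. Katz, ``An estimate for character sums,'' {\em J. Amer. Math. Soc.}, vol.~2, 1989.

\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite Fields}, 2nd ed. Cambridge University Press, 1997.

\bibitem{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta, ``Simple constructions of almost $k$-wise independent random variables,'' {\em Random Structures Algorithms}, vol.~3, 1992.

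\bibitem{EOT} J. S. Ellenberg, R. Oberlin and T. Tao, ``The Kakeya set and maximal conjectures for algebraic varieties over finite fields,'' {\em Mathematika}, vol.~56, 2010.

\end{thebibliography}

\end{document}
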